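\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title[Iterated images of finite-to-one endomorphisms]{Iterated images of finite-to-one endomorphisms of algebraic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14A10, 14A15, 14R15, 37B10, 37P55}
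\keywords{Algebraic variety, iterated image, limit set, inverse system, Ax--Grothendieck theorem, Keller map}

\begin{abstract}
Let $f$ be an endomorphism of an algebraic variety $X$ over an algebraically closed field. We prove that if $f$ has finite fibers, or if $f$ is open, then the sequence of images $f^n(X)$ is eventually constant. This strengthens the Ax--Grothendieck theorem. It also removes, from a theorem of Peretz, Nguyen, Campbell, and Gutierrez, the hypothesis that $f$ omits only finitely many points. In particular, the iterated images of a Keller map stabilize in every dimension, after a number of steps bounded in terms of the dimension and the degree. The result extends to invariant constructible subsets and to flat systems with inputs. It can fail when a single line is contracted.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

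This paper shows that a finite-to-one endomorphism of an algebraic variety becomes surjective once it is restricted to the image of a suitable iterate.

By the theorem of Ax \cite{ax} and Grothendieck \cite[10.4.11]{ega}, an injective endomorphism of an algebraic variety over an algebraically closed field is surjective. A finite-to-one endomorphism may omit points, and its iterates may omit more and more of them. It is natural to ask whether this process must stop.

The question was studied in connection with the Jacobian conjecture by Peretz, Nguyen, Campbell, and Gutierrez \cite{pncg}. They proved that the iterated images stabilize for every open polynomial self-map of a complex affine algebraic set which omits only \emph{finitely many} points, and for its restrictions to invariant cofinite subsets. This covers the \emph{Keller maps} of $\C^2$, that is, the polynomial maps with nonzero constant Jacobian determinant. It leaves open the case of general open maps, and in particular that of Keller maps of $\C^n$ for $n\geq 3$. We know of no later work on these cases. The second one would have followed from the Jacobian conjecture, but that conjecture is now known to fail in dimension three \cite{alpoge} (see also \cite{ks}), and there are Keller maps of $\C^3$ which omit a whole curve (Example~\ref{ex:keller}).

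In symbolic dynamics, iterated images of algebraic cellular automata were investigated by Ceccherini-Silberstein, Coornaert, and Phung \cite{ccp}. Their stability criterion \cite[Theorem~1.3(iv)]{ccp} concerns complete varieties and algebraic groups, where the relevant images are Zariski closed. In the situations considered here, the images are typically open and dense, so that Noetherianity does not apply to them directly.

We need some terminology. Let $f\colon X\to X$ be a self-map of a set. Its \emph{limit set} is $\Omega(f)\coloneqq\bigcap_{n\geq0}f^n(X)$. We call $f$ \emph{stable} if $f^N(X)=f^{N+1}(X)$ for some $N\geq0$. A \emph{backward orbit} of $x\in X$ is a sequence $(x_i)_{i\geq0}$ with $x_0=x$ and $f(x_{i+1})=x_i$ for all $i$. A subset $C\subset X$ is \emph{invariant} if $f(C)\subset C$, and we then write $f_C\colon C\to C$ for the restriction of $f$.

Now let $X$ be an algebraic variety over an algebraically closed field $K$ of any characteristic. It need not be irreducible or separated, and we identify it with its set of $K$-points. Given an endomorphism $f$ of $X$ and an invariant constructible subset $C$, for instance $C=X$, consider the following hypotheses:
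\begin{enumerate}[(H1)]
\item all fibers of $f_C$ are finite;
\item $C$ is locally closed and $f_C$ is an open map for the Zariski topology.
\end{enumerate}
Over $\C$, a morphism which is open for the Euclidean topology is also Zariski open, because a constructible set which is open in the first sense is open in the second. Our main result is the following.

\begin{theorem}\label{t:main}
Let $f$ be an endomorphism of an algebraic variety $X$ over an algebraically closed field, and let $C\subset X$ be an invariant constructible subset. Suppose that $(\mathrm{H1})$ or $(\mathrm{H2})$ holds. Then there is an integer $N\geq0$ with the following properties:
\begin{enumerate}[\rm (i)]
\item $f^n(C)=f^N(C)$ for all $n\geq N$;
\item $\Omega(f_C)$ is constructible, and $f$ maps it onto itself;
\item a point of $C$ has a backward orbit in $C$ if and only if it lies in $f^N(C)$.
\end{enumerate}
\end{theorem}

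An injective stable map is surjective, so Theorem~\ref{t:main} contains the Ax--Grothendieck theorem. It also contains the stability theorems of \cite{pncg} recalled above. Under (H1), the integer $N$ is uniform in algebraic families (Theorem~\ref{t:families}). For polynomial maps this gives the next statement.

\begin{corollary}\label{c:keller}
For all $n,d\geq1$ there is an integer $N=N(n,d)$ with the following property. Let $K$ be an algebraically closed field and let $f\colon K^n\to K^n$ be a polynomial map of degree at most $d$ with finite fibers, for instance a Keller map. Then $\Omega(f)=f^N(K^n)$. This set is Zariski open, and its complement has codimension at least two.
\end{corollary}

The bound must depend on $d$, even for Keller maps of $\C^3$ (Example~\ref{ex:keller}). We do not obtain an explicit value for it.

An arbitrary endomorphism may be unstable (Example~\ref{ex:line}). In that case the instability is visible on a single orbit, whose closure contains a contracted curve.

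\begin{theorem}\label{t:general}
Let $f$ be an endomorphism of an algebraic variety $X$ over an uncountable algebraically closed field. The following conditions are equivalent:
\begin{enumerate}[\rm (a)]
\item $f$ is stable;
\item $\Omega(f)$ is constructible;
\item every forward orbit of $f$ meets $\Omega(f)$.
\end{enumerate}
Moreover, if the forward orbit of $x\in X$ avoids $\Omega(f)$, then for every $m\geq0$ the Zariski closure of $\{f^n(x):n\geq m\}$ contains a curve which $f$ contracts to a point.
\end{theorem}

Our last result allows the map to depend on an input, chosen freely at each step.

\begin{theorem}\label{t:inputs}
Let $X$ and $T$ be nonempty algebraic varieties over an algebraically closed field, and let $F\colon X\times T\to X$ be a flat morphism. Put $U_0\coloneqq X$ and $U_{n+1}\coloneqq F(U_n\times T)$. Then $U_{N+1}=U_N$ for some $N$. Consequently, the states $x_0$ occurring in the subshift
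\[
\Sigma_F\coloneqq\{(x_n,t_n)_{n\in\Z}\in(X\times T)^{\Z} : x_{n+1}=F(x_n,t_n)\text{ for all }n\in\Z\}
\]
form the Zariski open set $U_N$.
\end{theorem}

For general algebraic subshifts of finite type over an uncountable algebraically closed field, the corresponding set is a countable intersection of constructible sets \cite[Theorem~7.1]{ccp}, and it need not be constructible (Example~\ref{ex:correspondence}).

Our strategy resembles the proof of the nilpotency theorem of \cite[Section~12]{ccp}. There, the patterns which witness the failure of nilpotency up to a given time are arranged in an inverse system, and a point of the inverse limit is a witness for all times. We do the same with the points which witness the failure of stability. Over $K$, this gives the equivalences in Theorem~\ref{t:general}, but no contradiction.

The new step is to form the inverse system on a model over $\Z$. Reduction to finite fields goes back to Ax and Grothendieck. However, the usual transfer principle handles one first-order statement at a time, whereas instability is an infinite conjunction of such statements. We show that, on a suitable normal model, the sets of witnesses are \emph{closed}. A witness for all times then specializes to one with finite residue field. Such a point is preperiodic, and a preperiodic point cannot be a witness for all times.

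Sections~\ref{s:witness} and~\ref{s:arith} carry out this argument over $\Z$, and Section~\ref{s:families} transfers it to fields. The results above are proved in Sections~\ref{s:proof-main}--\ref{s:proof-inputs}. Section~\ref{s:examples} shows that several natural extensions are false.

\section{Preliminaries}

\subsection{Varieties and arithmetic schemes}
An \emph{algebraic variety} over $K$ is a reduced $K$-scheme of finite type. An \emph{arithmetic scheme} is a scheme of finite type over $\Z$. It is Noetherian, and every morphism between arithmetic schemes is of finite type. For an arithmetic scheme, subsets, images, and fibers always refer to \emph{all} points of the scheme. We use the following standard facts.

\begin{enumerate}[(F1)]
\item A morphism of finite type between Noetherian schemes maps constructible sets to constructible sets \cite[1.8.4]{ega}. It is open if and only if generizations lift along it \cite[1.10.4]{ega}. In particular, it is open if it is flat.
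\item The closed points of an arithmetic scheme are the points with finite residue field. For each $q$, only finitely many points have a residue field with at most $q$ elements \cite[10.4.11.1]{ega}.
\item The normalization of an integral arithmetic scheme is a finite birational surjection \cite[7.8.3]{ega}. Dominant morphisms of integral schemes lift to the normalizations.
\item Finitely many varieties over $K$, morphisms between them, constructible subsets, and $K$-points all arise by base change from schemes of finite type over a finitely generated subring $R\subset K$. Flat morphisms can be taken to arise from flat ones \cite[8.3.11, 8.8.2, 11.2.6]{ega}.
\item Taking the image of a subset commutes with base change. Over an algebraically closed field $K$, every nonempty constructible set has a $K$-point. Hence, for constructible sets, taking images also commutes with taking $K$-points.
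\end{enumerate}

The next lemma is a classical case of Chevalley's openness criterion.

\begin{lemma}\label{l:open}
Let $g\colon U\to Y$ be a dominant morphism of finite type between integral Noetherian schemes. If $Y$ is normal and $g$ has finite fibers, then $g$ is open.
\end{lemma}

\begin{proof}
We may assume that $g$ corresponds to an inclusion of domains $A\subset B$, with $A$ integrally closed. By Zariski's main theorem \cite[Tag~00QB]{stacks}, there is a finite $A$-subalgebra $B'\subset B$ such that $\Spec B\to\Spec B'$ is an open immersion. The going-down theorem \cite[Theorem~9.4]{matsumura} applies to $A\subset B'$. Thus $\Spec B'\to\Spec A$ is open by (F1), and so is $g$.
\end{proof}

\begin{lemma}\label{l:permute}
An endomorphism with dense image of a Noetherian scheme permutes the generic points of its irreducible components.
\end{lemma}

\begin{proof}
Let $f$ be the endomorphism and let $E$ be the finite set of these generic points. As $f(E)$ is finite and dense, it contains $E$. Comparing cardinalities, we get $f(E)=E$.
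\end{proof}

\subsection{Stable maps}
\begin{lemma}\label{l:sets}
Let $f\colon X\to X$ be a self-map of a set.
\begin{enumerate}[\rm (i)]
\item If $L\subset X$ satisfies $f(L)=L$, then $L\subset\Omega(f)$. If also $f^N(X)\subset L$, then $f^N(X)=f^{N+1}(X)$.
\item If $f^m$ is stable, or if the restriction of $f$ to $f^m(X)$ is stable, for some $m\geq1$, then $f$ is stable.
\item If $X$ is a finite union of invariant subsets on each of which $f$ is stable, then $f$ is stable.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), note that $L=f^n(L)\subset f^n(X)$ for every $n$. Assertion (ii) holds because the sets $f^n(X)$ decrease, and (iii) holds because images commute with unions.
\end{proof}

\section{Inverse systems of witnesses}\label{s:witness}

\begin{definition}
Let $f\colon X\to X$ be a self-map of a set. The set of \emph{witnesses at time $n$} is
\begin{equation}\label{e:witness}
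W_n(f)\coloneqq\{x\in X: f^n(x)\notin f^{n+1}(X)\}=X\setminus (f^n)^{-1}\big(f^{n+1}(X)\big).
\end{equation}
\end{definition}

\begin{lemma}\label{l:witness}
The following hold:
\begin{enumerate}[\rm (i)]
\item $W_{n+1}(f)\subset W_n(f)$ for all $n$;
\item $W_n(f)=\varnothing$ if and only if $f^n(X)=f^{n+1}(X)$;
\item the forward orbit of a point of $\bigcap_n W_n(f)$ avoids $\Omega(f)$ and is infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
If $f^n(x)\in f^{n+1}(X)$, then $f^{n+1}(x)\in f^{n+2}(X)$. This proves (i), and (ii) is clear. If $x\in\bigcap_nW_n(f)$, then $f^n(x)\notin\Omega(f)$ for all $n$, since $\Omega(f)\subset f^{n+1}(X)$. A finite orbit contains a periodic point, and periodic points belong to $\Omega(f)$. This proves (iii).
\end{proof}

Thus the sets $W_n(f)$ and their inclusions form an inverse system, and all its terms are nonempty exactly when $f$ is unstable.

\begin{proposition}\label{p:open-arith}
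Every open endomorphism of an arithmetic scheme is stable.
\end{proposition}

\begin{proof}
Let $f\colon X\to X$ be such an endomorphism, and suppose that it is unstable. The sets $f^{n+1}(X)$ are open. By \eqref{e:witness} and Lemma~\ref{l:witness}, the $W_n(f)$ therefore form a decreasing sequence of nonempty closed subsets of $X$. As $X$ is Noetherian, their intersection is nonempty and closed, so it contains a closed point $x$.

The residue field $\kappa(x)$ is finite by (F2). For every $n$, the morphism $f^n$ embeds $\kappa(f^n(x))$ in $\kappa(x)$. By (F2) again, the forward orbit of $x$ is finite. This contradicts Lemma~\ref{l:witness}(iii).
\end{proof}

\section{Finite-to-one endomorphisms of arithmetic schemes}\label{s:arith}

\begin{theorem}\label{t:arith}
Let $f$ be an endomorphism of an arithmetic scheme $X$, and let $C\subset X$ be an invariant constructible subset. If $f_C$ has finite fibers, then $f_C$ is stable.
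\end{theorem}

\begin{proof}
We argue by Noetherian induction on $Y\coloneqq\overline C$, the case $Y=\varnothing$ being trivial. So we assume the theorem for every endomorphism of $X$ and every constructible set whose closure is a proper subset of $Y$.

\emph{Step 1: reduction to a dominant endomorphism of an integral scheme.}
The set $f(C)$ is constructible and invariant. If it is not dense in $Y$, we conclude by induction and Lemma~\ref{l:sets}(ii). Hence we may assume that $f$ induces an endomorphism with dense image of the reduced closed subscheme $Y$. By Lemmas~\ref{l:permute} and~\ref{l:sets}(ii), we may replace $f$ by an iterate which fixes the generic point of each irreducible component $Y_i$ of $Y$. The sets $C\cap Y_i$ are then invariant. If $Y$ is reducible, we conclude by induction and Lemma~\ref{l:sets}(iii). From now on, $Y$ is integral and $f\colon Y\to Y$ is dominant.

\emph{Step 2: an invariant open set on the normalization.}
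Let $\nu\colon Y'\to Y$ be the normalization, and let $g\colon Y'\to Y'$ be the dominant morphism with $\nu\circ g=f\circ\nu$. The set $C'\coloneqq\nu^{-1}(C)$ is constructible, dense, and $g$-invariant. Since $\nu$ is finite, the restriction of $g$ to $C'$ has finite fibers.

Let $U$ be the interior of $C'$ in $Y'$, which is nonempty. By Lemma~\ref{l:open}, the morphism $g\vert_U\colon U\to Y'$ is open. Thus $g(U)$ is an open subset of $Y'$ contained in $C'$, so that $g(U)\subset U$. Now $g_U$ is an open endomorphism of the arithmetic scheme $U$. Proposition~\ref{p:open-arith} provides an integer $a$ with $g^a(U)=g^{a+1}(U)$. Hence
\[
L_1\coloneqq\nu(g^a(U))\subset C\quad\text{satisfies}\quad f(L_1)=L_1.
\]

\emph{Step 3: the points which never enter $U$.}
Since $U$ is invariant, the open sets $(g^k)^{-1}(U)$ increase with $k$. As $Y'$ is Noetherian, there is an integer $b$ such that they are all equal for $k\geq b$. Their common complement $B'$ is closed and $g$-invariant, and it does not contain the generic point of $Y'$. Since $\nu$ is finite and birational, $B\coloneqq\nu(B')$ is a proper closed subset of $Y$, and it is $f$-invariant. The induction hypothesis applies to $C\cap B$. So there is an integer $c$ such that
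\[
L_2\coloneqq f^c(C\cap B)\subset C\quad\text{satisfies}\quad f(L_2)=L_2.
\]

\emph{Step 4: conclusion.}
Let $x\in C$. If $x\in B$, then $f^c(x)\in L_2$. Otherwise $x=\nu(x')$ for some $x'\notin B'$. Then $g^b(x')\in U$, and hence $f^{a+b}(x)\in L_1$. Therefore $f^N(C)\subset L_1\cup L_2$ for $N\coloneqq\max(a+b,c)$. As $f$ maps $L_1\cup L_2\subset C$ onto itself, $f_C$ is stable by Lemma~\ref{l:sets}(i).
\end{proof}

\section{Families of endomorphisms}\label{s:families}

Let $\pi\colon\cX\to S$ be a morphism of arithmetic schemes, let $f$ be an $S$-endomorphism of $\cX$, and let $\cC\subset\cX$ be constructible. For an algebraically closed field $K$ and a point $s\in S(K)$, we indicate base change along $s$ by the subscript $s$.

\begin{theorem}\label{t:families}
There is an integer $N$ with the following property. If $K$ is algebraically closed and $s\in S(K)$ is such that $f_s$ maps $\cC_s(K)$ into itself with finite fibers, then
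\[
f_s^N(\cC_s(K))=f_s^{N+1}(\cC_s(K)).
\]
\end{theorem}

\begin{proof}
Write $\cC$ as a finite union of locally closed subschemes $\cC_i$. Let $E_i\subset\cC_i$ be the set of points which are not isolated in their fiber under $f\vert_{\cC_i}\colon\cC_i\to\cX$. It is closed in $\cC_i$ \cite[13.1.4]{ega}. Its formation commutes with base change, because the local dimension of a fiber is unchanged by field extension. By (F1), the sets
\[
D\coloneqq\big(\cC\setminus f^{-1}(\cC)\big)\cup\bigcup_iE_i
\qquad\text{and}\qquad
\cC^0\coloneqq\cC\setminus\pi^{-1}(\pi(D))
\]
are constructible. Since $\pi\circ f=\pi$, the set $\cC^0$ is invariant. It avoids every $E_i$, so $f$ has finite fibers on it. Theorem~\ref{t:arith} gives an integer $N$ with $f^N(\cC^0)=f^{N+1}(\cC^0)$.

Let $s$ be as in the statement. A $K$-point of $D_s$ would either be sent outside $\cC_s$, or lie on an infinite fiber of $f_s$ in $\cC_s(K)$. Thus $D_s$ has no $K$-point, and it is empty by (F5). Consequently, the image of $s$ lies outside $\pi(D)$, and $\cC^0_s=\cC_s$. The required equality now follows from (F5).
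\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof-main}

We first reduce (H2) to (H1).

\begin{lemma}\label{l:open-finite}
Let $f$ be an open endomorphism of an algebraic variety $X$ over an algebraically closed field. Then $f$ has finite fibers on $f^m(X)$ for some $m\geq1$.
\end{lemma}

\begin{proof}
Constructible sets are determined by their $K$-points, so $f$ is also open as a morphism of schemes. Choose $m\geq1$ such that $f^m(X)$ and $f^{m+1}(X)$ have the same closure. Then $U\coloneqq f^m(X)$ is open, and $f_U$ is an open endomorphism of $U$ with dense image. In the rest of the proof, closures are taken in $U$.

By Lemma~\ref{l:permute}, the map $V\mapsto\overline{f(V)}$ permutes the irreducible components of $U$. This permutation does not increase dimensions and has finite order, so it preserves them.

Let $y\in U(K)$, and let $V_0$ be an irreducible component of $f_U^{-1}(y)$, of dimension $e$. Choose an irreducible component $Y$ of $U$ through $y$, of dimension $r$, and a chain of irreducible closed sets
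\[
\{y\}=Y_0\subsetneq Y_1\subsetneq\dots\subsetneq Y_r=Y.
\]
Generizations lift along $f_U$ by (F1). So there is a chain $V_0\subsetneq V_1\subsetneq\dots\subsetneq V_r$ of irreducible closed subsets of $U$ with $\overline{f(V_i)}=Y_i$. Let $V$ be an irreducible component of $U$ containing $V_r$. Then $\overline{f(V)}\supset Y$, whence $\overline{f(V)}=Y$ and $\dim V=r$. On the other hand, $\dim V\geq e+r$. Therefore $e=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose that (H1) holds. By (F4), the triple $(X,f,C)$ is obtained from data as in Section~\ref{s:families}, with $S=\Spec R$, by base change along an inclusion $R\subset K$. Theorem~\ref{t:families} shows that $f_C$ is stable.

Suppose that (H2) holds. Then $C$ is itself a variety. By Lemma~\ref{l:open-finite}, some $f^m(C)$ satisfies (H1). Hence $f_C$ is stable, by the first case and Lemma~\ref{l:sets}(ii).

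This proves (i). It follows that $\Omega(f_C)=f^N(C)$ is constructible and is mapped onto itself, which is (ii). Each of its points then has a backward orbit, obtained by choosing preimages in $\Omega(f_C)$ successively. Conversely, a point with a backward orbit in $C$ lies in $f^N(C)$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:keller}]
Let $S$ be the affine space over $\Z$ of coefficients of polynomial self-maps of $\A^n$ of degree at most $d$. Theorem~\ref{t:families}, applied to the universal endomorphism of $\cX=\cC=\A^n_S$, gives the integer $N$. Keller maps are \'etale, so they have finite fibers.

If $f$ has finite fibers, then $f^N$ is dominant, and it is open by Lemma~\ref{l:open}. If $f^N(K^n)$ avoided the zero set of a nonconstant polynomial $h$, then $h\circ f^N$ would have no zero, and would thus be constant. This contradicts dominance.
\end{proof}

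\section{Proof of Theorem~\ref{t:general}}

We use the following special case of the inverse limit result \cite[Lemma~3.2]{ccp}: over an uncountable algebraically closed field, a decreasing sequence of nonempty constructible subsets of a variety has a common $K$-point.

Clearly, (a) implies (b) and (c). If (b) holds, then the sets $f^n(X)\setminus\Omega(f)$ are constructible and decrease to the empty set. One of them must be empty, which gives (a). If (a) fails, then the constructible sets $W_n(f)$ are all nonempty, so they have a common point. By Lemma~\ref{l:witness}(iii), condition (c) fails.

For the last assertion, let $Y$ be the closure of $\{f^n(x):n\geq m\}$. It is invariant. If $f_Y$ had finite fibers, Theorem~\ref{t:main} would give an integer $N$ with
\[
f^{m+N}(x)\in f^N(Y)=\Omega(f_Y)\subset\Omega(f),
\]
contrary to the hypothesis. So some fiber of $f_Y$ is infinite, and therefore contains a curve. \qed

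\section{Proof of Theorem~\ref{t:inputs}}\label{s:proof-inputs}

Let $K$ be the ground field. The sets $U_n$ are open by (F1), and they decrease. Put $Z_n\coloneqq X\setminus U_n$. By the definition of $U_{n+1}$,
\begin{equation}\label{e:pullback}
F^{-1}(Z_{n+1})\subset Z_n\times T.
\end{equation}
Suppose that $U_{n+1}\neq U_n$ for all $n$. Then the finite set $\mathcal G_n$ of irreducible components of $Z_{n+1}$ which meet $U_n$ is nonempty for all $n$. We shall organize these sets into an inverse system.

The \emph{codimension} of an irreducible closed set will mean the dimension of the local ring at its generic point. It increases strictly on passing to a smaller irreducible closed set. Under a flat morphism of varieties, each irreducible component of the preimage of an irreducible closed set $P$ has the same codimension as $P$ \cite[Theorem~15.1]{matsumura}. Let $T_1,\dots,T_r$ be the irreducible components of $T$.

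Let $Q\in\mathcal G_{n+1}$. As $Q$ meets $U_{n+1}$, some irreducible component $V$ of $F^{-1}(Q)$ meets $U_n\times T$. By \eqref{e:pullback}, we have $V\subset Z_{n+1}\times T$. Hence $V\subset P\times T_j$ for some $j$ and some irreducible component $P$ of $Z_{n+1}$. This component meets $U_n$, so $P\in\mathcal G_n$. Both $F$ and the projection $X\times T\to X$ are flat, and therefore
\[
\codim Q=\codim V\geq\codim(P\times T_j)=\codim P.
\]
If equality holds, then $V=P\times T_j$, and so $F(P\times T_j)\subset Q$.

Choosing one such $P$ for each $Q$ defines maps $\mathcal G_{n+1}\to\mathcal G_n$. An inverse sequence of nonempty finite sets has a nonempty limit, so we can pick a point $(P_n)_{n\in\N}$ in it. The integers $\codim P_n$ are nondecreasing and bounded by $\dim X$. Hence they are constant from some index $m$ on, and there are indices $j_n$ with
\[
F(P_n\times T_{j_n})\subset P_{n+1}\qquad\text{for all }n\geq m.
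\]
Choose $K$-points $t_j\in T_j$ for $1\leq j\leq r$, and $x_m\in P_m$. For $n\geq m$, put $x_{n+1}\coloneqq F(x_n,t_{j_n})$. Then $x_n\in P_n\subset Z_{n+1}$, that is,
\begin{equation}\label{e:ray}
x_n\notin U_{n+1}\qquad\text{for all }n\geq m.
\end{equation}

Only finitely many data are involved in the definition of this sequence. By (F4), there are a finitely generated subring $R\subset K$ and a flat model $\mathcal F\colon\cX\times_R\mathcal T\to\cX$ of $F$, such that $x_m,t_1,\dots,t_r$ extend to sections over $\Spec R$. The recursion then extends every $x_n$, $n\geq m$, to a section. Put $\cU_0\coloneqq\cX$ and $\cU_{n+1}\coloneqq\mathcal F(\cU_n\times_R\mathcal T)$. These sets are open and decreasing, and by (F5) their base changes to $K$ are the $U_n$.

By \eqref{e:ray}, the open set $x_n^{-1}(\cU_{n+1})\subset\Spec R$ does not contain the generic point, so it is empty. Let $\kappa$ be the residue field of a maximal ideal of $R$. It is finite, and the reductions $\bar x_n\in\cX(\kappa)$ satisfy
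\begin{equation}\label{e:ray-mod}
\bar x_n\notin\cU_{n+1}(\kappa)\qquad\text{for all }n\geq m.
\end{equation}
As $\cX(\kappa)$ is finite, we have $\bar x_a=\bar x_b$ for some $b>a\geq m$. Now $\bar x_n\in\cU_i(\kappa)$ implies $\bar x_{n+1}\in\cU_{i+1}(\kappa)$. Going repeatedly around the cycle from $\bar x_a$ to $\bar x_b$, we find that $\bar x_a\in\cU_{k(b-a)}(\kappa)$ for every $k$. This contradicts \eqref{e:ray-mod}.

Thus $U_N=U_{N+1}=F(U_N\times T)$ for some $N$. Every point of $U_N$ therefore has an infinite past, and it has an infinite future because $T\neq\varnothing$. Conversely, every state occurring in $\Sigma_F$ lies in $U_N$. \qed

\section{Counter-examples}\label{s:examples}

We first show that Keller maps of $\C^3$ lie outside the scope of \cite{pncg}, and that the bound in Corollary~\ref{c:keller} must depend on the degree.

\begin{example}\label{ex:keller}
We start from the counter-example to the Jacobian conjecture announced by Alp\"oge \cite{alpoge}. This map and the description of its fibers by a cubic equation are known, and we recall them for convenience. Define $\Phi=(a,b,c)\colon\C^3\to\C^3$ by
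\begin{align*}
a&=(1+xy)^3z+y^2(1+xy)(4+3xy),\\
b&=y+3x(1+xy)^2z+3xy^2(4+3xy),\\
c&=2x-3x^2y-x^3z.
\end{align*}
On the set $x\neq0$, put $t\coloneqq y+1/x$. Then $(t,x,c)$ is a system of coordinates on this set, and substitution gives
\begin{equation}\label{e:cubic}
a=t^2+t/x-ct^3,\qquad b=4t+2/x-3ct^2.
\end{equation}
The Jacobian determinant of $\Phi$ is therefore $(-2/x^3)\cdot x^3=-2$.

Put $H(\tau)\coloneqq c\tau^3-2\tau^2+b\tau-2a$. The equations \eqref{e:cubic} are equivalent to $H(t)=0$ and $H'(t)=2/x$. Since $c\neq0$ forces $x\neq0$, the preimages of a point $(a,b,c)$ with $c\neq0$ correspond bijectively to the simple roots of $H$. Triple roots show that $\Phi$ omits the curve $\{(s^2/3,2s,2/(3s)):s\neq0\}$. Double roots give infinitely many points with exactly one preimage.

Fix $N\geq1$. Choose a point $q_0$ omitted by $\Phi$, and distinct points $q_1,\dots,q_{N+1}$ with $\Phi^{-1}(q_k)=\{p_{k-1}\}$. Polynomial automorphisms of $\C^3$ act transitively on ordered tuples of distinct points of a given length. So there is one, say $\alpha$, with $\alpha(q_k)=p_k$ for $0\leq k\leq N$. The Keller map $f\coloneqq\alpha\circ\Phi$ omits a curve and satisfies
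\[
f^{-1}(p_0)=\varnothing,\qquad f^{-1}(p_k)=\{p_{k-1}\}\quad(1\leq k\leq N).
\]
Hence $p_N\in f^N(\C^3)\setminus f^{N+1}(\C^3)$.
\end{example}

In every dimension $n\geq2$, one infinite fiber is enough to destroy stability.

\begin{example}\label{ex:line}
For $z=(z_1,\dots,z_{n-2})$, define $f\colon\C^n\to\C^n$ by
\[
f(x,y,z)\coloneqq\big(x+1,\ xy+z_1y^2+\dots+z_{n-2}y^{n-1},\ z\big).
\]
Its only infinite fiber is the line $x=0$, $z=0$. Let $y\neq0$. The point $(1,y,0)$ has no preimage. For an integer $k\geq2$, the only preimage of $(k,y,0)$ is $(k-1,y/(k-1),0)$. Thus $(k,1,0)\in f^{k-1}(\C^n)\setminus f^k(\C^n)$ for all $k\geq1$, and $f$ is unstable.
\end{example}

The Ax--Grothendieck theorem remains true for piecewise polynomial maps. Theorem~\ref{t:main} does not.

\begin{example}
Define $g\colon\C\to\C$ by $g(-1)\coloneqq-1$, and $g(x)\coloneqq x+1$ for $x\neq-1$. The graph of $g$ is constructible, and its fibers have at most two points. Yet $g^n(\C)=\C\setminus\{0,1,\dots,n-1\}$ for all $n\geq1$.

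The ground field also matters. The map $x\mapsto x^2+1$ on $\mathbb R$ has finite fibers and an empty limit set (cf.~\cite[Section~15]{ccp}), so it is unstable.
\end{example}

Finally, Theorem~\ref{t:inputs} does not extend to all flat correspondences, even if every state has a successor.

\begin{example}\label{ex:correspondence}
Let $X\coloneqq\C\setminus\{0,2\}$, and allow a transition from $x$ to $x'$ when $x'^2=x$. These transitions form a closed subvariety of $X\times X$. Both of its projections are \'etale, and the first one is surjective, since $4$ has the successor $-2$. The only possible predecessor of $x'$ is $x'^2$. Hence, for $n\geq1$, the longest past of the state $2^{1/2^n}$ has length $n-1$. The states with an infinite past are those $x$ with $x^{2^n}\neq2$ for all $n$. They form the complement of a countably infinite set, which is not constructible.
\end{example}

\end{document}
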